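# A short proof of the Gamma-product expansion behind mod-Gaussian convergence of random determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dal Borgo, Hovhannisyan and Rouault derive their limit theorems for random determinants from one expansion of $\prod_{k\le n}\Gamma(\beta k/2+z)/\Gamma(\beta k/2)$, which they prove with the Abel–Plana formula. We give a one-page proof that needs no summation formula. By Binet's formula, the logarithm of each factor splits exactly into two elementary terms, a term of the Weierstrass series for $\log G$, a term of the Weierstrass series for $\log\Gamma$, and a term that sums geometrically. The proof also removes the restriction $|z|<\frac{\beta}{8}n^{1/6}$ and gives an explicit error constant of optimal order in $\beta$.

## 1. The theorem and earlier work

Fix $\beta>0$ and put $a=\beta/2$. Let $G$ be the Barnes function. On the right half-plane, $\log$, $\ell=\log\Gamma$ and $\log G$ denote the holomorphic branches that are real on $(0,\infty)$. For $\Re z>-a$ define

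$$F_n(z)=\sum_{k=1}^n\bigl[\ell(ak+z)-\ell(ak)\bigr]=\log\prod_{k=1}^n\frac{\Gamma(ak+z)}{\Gamma(ak)}$$

and

$$\Upsilon(z)=a\log G\Bigl(1+\frac za\Bigr)-\Bigl(z-\frac12\Bigr)\ell\Bigl(1+\frac za\Bigr)+\int_0^\infty\varphi(s)\,\frac{e^{-sz}-1}{e^{as}-1}\,ds+\frac{z^2}{2a}+\frac z2,$$

where

$$\varphi(s)=\frac1s\Bigl(\frac12-\frac1s+\frac1{e^s-1}\Bigr).$$

**Theorem 1.** *For all $\beta>0$, all $n\ge1$ and all $z\in\mathbb C$ with $\Re z>-\beta/2$,*

$$F_n(z)=z\Bigl(\Bigl(\frac12-\frac1\beta\Bigr)\log n+n\log\frac{\beta n}2-n\Bigr)+\frac{z^2}\beta\log n+\Upsilon(z)+E_n(z),$$

*where*

$$|E_n(z)|\le\Bigl(1+\frac7{\beta^2}\Bigr)\frac{|z|+|z|^2+|z|^3}{n}.$$

### Previously known results

With the additional hypothesis $|z|<\frac\beta8n^{1/6}$ and an unspecified constant, this is the main theorem of Dal Borgo, Hovhannisyan and Rouault [DHR, Theorem 5.1].

Their proof starts from Binet's first formula, as ours does. It then applies the Abel–Plana formula, which produces three integrals. One is estimated, and one is integrated by parts and expanded. The third is evaluated using Binet's second formula and an integral representation of $\log G$ derived in their appendix. Eichelsbacher and Knichel [EK, §4] follow [DHR] to treat products over shifted ranges of $k$.

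More direct arguments are known for special cases and related statements.

* **Special values of $\beta$.** For $\beta=2$ the product is a ratio of values of $G$, estimated for $|z|\le\frac12n^{1/6}$ by Kowalski and Nikeghbali [KN, Proposition 17]. Rational $\beta$ is treated in [DHR, §7], using infinite products for $\Gamma$ and $G$, a counting argument and the multiplication formula.
* **Fixed $z$.** Barnes's product for the double gamma function subtracts $z\ell'(ak)+\frac12z^2\ell''(ak)$ from the $k$th term of $F_n$. Alexanian and Kuznetsov [AK, Theorem 1] give a complete expansion of its tail.
* **Bounded $z$, circular ensemble.** Chhaibi, Méliot, Najnudel and Nikeghbali [CMNN, §2] treat the Gamma product of the circular $\beta$-ensemble by subtracting a harmonic term from each summand. They obtain the limit as a series and in terms of double gamma functions.

These three do not give the full statement of [DHR], which combines every $\beta>0$, the closed form $\Upsilon$, and an error bound uniform for growing $z$.

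### What is new

Subtracting the divergent part of each summand and bounding the tail is a classical idea, used in the works just cited. The new point, to my knowledge, is the exact decomposition (6) of what remains. Its three pieces are the general terms of series for the three transcendental terms of $\Upsilon$, so the limit needs no separate identification. The same decomposition gives the error bound.

The Abel–Plana formula is used in [DHR] because $\log(1+z/(ak))$ cannot be Taylor expanded for every $k$ when $z$ is large. Here the whole series is summed exactly, and only the terms with $k>n$ are estimated. That estimate needs a lower bound on $\Re z$ but no bound on $|z|$.

The Abel–Plana formula, its three integrals, Binet's second formula and the integral representation of $\log G$ therefore all drop out. Section 2 lists the textbook inputs, and Section 3 is the entire proof. Sections 4 and 5 give sharpness and applications.

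## 2. Textbook formulas

Let $\gamma$ be Euler's constant, and put

$$L_1(u)=\log(1+u)-u,\qquad L_2(u)=\log(1+u)-u+\tfrac12u^2 .$$

The Weierstrass products defining $\Gamma$ and $G$ [DLMF, (5.8.2), (5.17.3)] say that, for $\Re w>-1$,

$$\sum_{k\ge1}L_1(w/k)=-\ell(1+w)-\gamma w,\tag{1}$$

$$\sum_{k\ge1}kL_2(w/k)=\log G(1+w)-\frac w2\log2\pi+\frac{w+(1+\gamma)w^2}2 .\tag{2}$$

The branches agree because both sides are holomorphic, and real for real $w$.

Binet's first formula [WW, §12.31] says that, for $\Re y>0$,

$$\ell(y)=\Bigl(y-\frac12\Bigr)\log y-y+\frac12\log2\pi+\mu(y),\qquad \mu(y)=\int_0^\infty\varphi(s)e^{-sy}\,ds.\tag{3}$$

The partial fraction expansion $\varphi(s)=\sum_{m\ge1}2/(s^2+4\pi^2m^2)$ shows that $0<\varphi\le\frac1{12}$. Hence $|\mu'(y)|\le 1/(12(\Re y)^2)$.

At $y=n$, formula (3) and its derivative give the usual estimates for $n!$ and for $H_n=\sum_{k\le n}1/k=\gamma+\ell'(n)+1/n$:

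$$\begin{aligned}
\log n!&=\bigl(n+\tfrac12\bigr)\log n-n+\tfrac12\log2\pi+\mu(n), &\qquad &0<\mu(n)\le\tfrac1{12n},\\
H_n&=\log n+\gamma+\varepsilon_n, & &0<\varepsilon_n=\tfrac1{2n}+\mu'(n)<\tfrac1{2n}.
\end{aligned}\tag{4}$$

## 3. Proof of Theorem 1

Fix $z$ with $\Re z>-a$.

**Step 1: one factor.** For $x\ge a$, formula (3) gives

$$\ell(x+z)-\ell(x)=z\log x+\Bigl(x+z-\frac12\Bigr)\log\Bigl(1+\frac zx\Bigr)-z+\mu(x+z)-\mu(x).$$

By the definitions of $L_1$ and $L_2$, this is the identity

$$\ell(x+z)-\ell(x)=z\log x+\frac{z(z-1)}{2x}+d(x),\tag{5}$$

where

$$d(x)=xL_2\Bigl(\frac zx\Bigr)+\Bigl(z-\frac12\Bigr)L_1\Bigl(\frac zx\Bigr)+\bigl[\mu(x+z)-\mu(x)\bigr].\tag{6}$$

**Step 2: the sum.** Put $x=ak$ and sum each piece of (6) over $k\ge1$. Formulas (2) and (1) with $w=z/a$, and the geometric series, give

$$\begin{aligned}
\sum_{k\ge1} ak\,L_2\Bigl(\frac z{ak}\Bigr)&=a\log G\Bigl(1+\frac za\Bigr)+\frac{z^2}{2a}+\frac z2-\frac z2\log2\pi+\gamma\frac{z^2}{2a},\\
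\sum_{k\ge1}\Bigl(z-\frac12\Bigr)L_1\Bigl(\frac z{ak}\Bigr)&=-\Bigl(z-\frac12\Bigr)\ell\Bigl(1+\frac za\Bigr)-\gamma\frac{2z^2-z}{2a},\\
\sum_{k\ge1}\bigl[\mu(ak+z)-\mu(ak)\bigr]&=\int_0^\infty\varphi(s)\frac{e^{-sz}-1}{e^{as}-1}\,ds .
\end{aligned}$$

Fubini's theorem applies in the last line because $|e^{-sz}-1|/(e^{as}-1)$ is bounded near $0$ and decays exponentially. Adding the three lines,

$$\sum_{k\ge1}d(ak)=\Upsilon(z)-\frac z2\log2\pi-\gamma\,\frac{z(z-1)}{2a}.$$

Summing (5) over $x=a,2a,\dots,na$ therefore gives

$$F_n(z)=z\log\frac{a^n\,n!}{\sqrt{2\pi}}+\frac{z(z-1)}{2a}(H_n-\gamma)+\Upsilon(z)-\sum_{k>n}d(ak).$$

By (4), this is the expansion in the theorem, with the exact error

$$E_n(z)=z\mu(n)+\frac{z(z-1)}{2a}\,\varepsilon_n-\sum_{k>n}d(ak).\tag{7}$$

**Step 3: the tail.** Let $x=ak$ with $k\ge2$, and put $u=z/x$. Then $\Re u>-\frac12$, so $|1+v|\ge\frac12$ for $v$ on the segment $[0,u]$. Integrating $L_j'(v)=(-v)^j/(1+v)$ along this segment gives

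$$|L_1(u)|\le|u|^2,\qquad|L_2(u)|\le\tfrac23|u|^3.$$

On the segment $[x,x+z]$ the real part is at least $x/2$, so $|\mu'|\le1/(3x^2)$ there. With $N=|z|+|z|^2+|z|^3$, formula (6) yields

$$|d(x)|\le\frac{\frac23|z|^3+\bigl(|z|+\frac12\bigr)|z|^2+\frac13|z|}{x^2}\le\frac{5N}{3x^2}.\tag{8}$$

Insert (4) and (8) into (7), and use $\sum_{k>n}k^{-2}\le 1/n$ and $2a=\beta$:

$$|E_n(z)|\le\Bigl(\frac1{12}+\frac1{2\beta}+\frac{20}{3\beta^2}\Bigr)\frac Nn\le\Bigl(1+\frac7{\beta^2}\Bigr)\frac Nn .$$

The last inequality follows from $\frac1{2\beta}\le\frac14+\frac1{4\beta^2}$. ∎

## 4. The constant, and the shifted version

**The constant.** The statement in [DHR] calls the implied constant "absolute", while the proof there allows it to depend on $\beta$. The constant in Theorem 1 is independent of $n$ and $z$, and is at most $8$ for $\beta\ge1$. Its growth as $\beta\to0$ is unavoidable.

To see this, take $z=2$. Since $\Gamma(x+2)/\Gamma(x)=x(x+1)$, identity (5) gives

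$$d(x)=\log(1+1/x)-1/x\sim-\frac1{2x^2}.$$

Also $n\mu(n)\to\frac1{12}$ and $n\varepsilon_n\to\frac12$. So (7) gives

$$\lim_{n\to\infty}nE_n(2)=\frac16+\frac1\beta+\frac2{\beta^2}.$$

The point $z=2$ has $N=14$, and it lies in the range considered in [DHR] once $n$ is large. Hence any valid constant, even on that range, is at least $\frac1{84}(1+7/\beta^2)$. The rate $1/n$ is therefore sharp, and our constant is optimal up to a numerical factor, uniformly in $\beta$.

**The shifted version** [DHR, Theorem 5.3]. Let $\Re\delta>-a$ and $\Re(z+\delta)>-a$. Subtracting two instances of Theorem 1 gives

$$\begin{aligned}F_n(z+\delta)-F_n(\delta)={}&z\Bigl(\Bigl(\frac12-\frac1\beta+\frac{2\delta}\beta\Bigr)\log n+n\log(an)-n\Bigr)+\frac{z^2}\beta\log n\\&+\Upsilon(z+\delta)-\Upsilon(\delta)+\frac{h_n(z)}n,\end{aligned}$$

where $h_n(z)=n\bigl(E_n(z+\delta)-E_n(\delta)\bigr)$.

The function $h_n$ is holomorphic, vanishes at $0$, and is $O_{\beta,\delta}(1+|z|^3)$ uniformly in $n$. By Schwarz's lemma it is $O_{\beta,\delta}(|z|)$ on the disc $|z|<a+\Re\delta$. Thus $h_n(z)=O_{\beta,\delta}(|z|+|z|^3)$ on the whole half-plane.

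## 5. Mod-Gaussian convergence

For completeness we deduce the mod-Gaussian convergence theorems of [DHR, §4]. Let $Y_n$ be the logarithm of the modulus of the determinant or characteristic polynomial in question, and put $\Lambda_n(z)=\log\mathbb E\,e^{zY_n}$. In each case we show that

$$\Lambda_n(z)=m_nz+\tfrac12t_nz^2+\log\psi(z)+O(1/n)\tag{9}$$

locally uniformly on a half-plane. This means that $Y_n-m_n$ converges mod-Gaussian with parameters $t_n$ and limiting function $\psi$.

The exact formulas for $\Lambda_n$ stated below are the known Mellin transforms from [R], [BNR] and [MN], recalled in [DHR, §3]. Put $c=\frac12-\frac1\beta$. In the first three cases, $\Re z>-a$ and $t_n=\frac2\beta\log n$.

**Laguerre ensemble.** Here $\Lambda_n(z)=nz\log2+F_n(z)$. Theorem 1 gives (9) with

$$m_n=c\log n+n\log(\beta n)-n,\qquad\log\psi=\Upsilon.$$

**Uniform Gram ensemble.** Here $\Lambda_n(z)=F_n(z)-n[\ell(an+z)-\ell(an)]$. By (5) and (8), the subtracted term is $nz\log(an)+z(z-1)/\beta+O(1/n)$. So (9) holds with

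$$m_n=c\log n-n+\frac1\beta,\qquad\log\psi(z)=\Upsilon(z)-\frac{z^2}\beta .$$

**Jacobi ensemble.** Fix $\tau_1,\tau_2>0$, and put $p=\lfloor n\tau_1\rfloor$, $q=\lfloor n\tau_2\rfloor$ and $\tau=\tau_1\tau_2/(\tau_1+\tau_2)$. Here $\Lambda_n=F_p+F_q-F_{p+q}$. Since $\log\frac{pq}{p+q}=\log(\tau n)+O(1/n)$, we get (9) with

$$m_n=c\log(\tau n)+p\log p+q\log q-(p+q)\log(p+q),\qquad\log\psi(z)=\Upsilon(z)+\frac{z^2}\beta\log\tau .$$

**Circular Jacobi ensemble.** Let $\Re\delta>-\frac13$ and $\Re z>-\frac13$. The circular ensemble is the case $\delta=0$. With $b=1-a$, we have $\Lambda_n=\mathcal DF_n$, where

$$\begin{aligned}(\mathcal Df)(z)={}&f(b+\delta+\bar\delta+z)-f(b+\delta+\bar\delta)\\&-f(b+\delta+\tfrac z2)+f(b+\delta)-f(b+\bar\delta+\tfrac z2)+f(b+\bar\delta).\end{aligned}$$

All six arguments have real part greater than $-a$. The operator $\mathcal D$ annihilates linear functions and sends $y^2$ to $(\delta+\bar\delta)z+z^2/2$. So (9) holds with

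$$m_n=\frac{\delta+\bar\delta}\beta\log n,\qquad t_n=\frac{\log n}\beta,\qquad\log\psi=\mathcal D\Upsilon .$$

This corrects two misprints in the arXiv text of [DHR]. Lemma 4.14 there omits the factor $\log n$ from the linear term, and Theorem 4.15 gives $t_n$ as $\log n/(2\beta)$.

**Gaussian unitary ensemble.** Take $a=1$. We first show that in this case

$$\Upsilon(y)=\frac y2\log2\pi-\log G(1+y).\tag{10}$$

Summation by parts gives

$$F_n(y)=n[\ell(n+y)-\ell(n)]-\sum_{k<n}k\log(1+y/k).$$

By (5) and (8), the first term is $ny\log n+\frac12y(y-1)+o(1)$. The sum equals $(n-1)y-\frac12y^2H_{n-1}+\sum_{k<n}kL_2(y/k)$. Hence (2) gives

$$F_n(y)=y(n\log n-n)+\frac{y^2}2\log n+\frac y2\log2\pi-\log G(1+y)+o(1).$$

Comparison with Theorem 1 proves (10).

Now let $\Re z>-1$, $p=\lceil n/2\rceil$ and $q=\lfloor n/2\rfloor$. With its odd and even factors separated, the Mehta–Normand formula reads

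$$\Lambda_n(z)=\tfrac{nz}2\log2+F_p\bigl(\tfrac{z-1}2\bigr)-F_p\bigl(-\tfrac12\bigr)+F_q\bigl(\tfrac{z+1}2\bigr)-F_q\bigl(\tfrac12\bigr).$$

Both $\log p$ and $\log q$ equal $\log\frac n2+O(1/n)$, and $p\log p+q\log q=n\log\frac n2+O(1/n)$. Theorem 1, formula (10) and $G(y+1)=\Gamma(y)G(y)$ then give (9) with

$$m_n=\tfrac12(n\log n-n+\log2\pi),\qquad t_n=\tfrac12\log\tfrac n2,\qquad\psi(z)=\frac{\Gamma(\frac12)\,G(\frac12)^2}{\Gamma(\frac{z+1}2)\,G(\frac{z+1}2)^2}.$$

## References

[AK] S. Alexanian and A. Kuznetsov, *On the Barnes double gamma function*, arXiv:2208.13876.

[BNR] P. Bourgade, A. Nikeghbali and A. Rouault, *Circular Jacobi ensembles and deformed Verblunsky coefficients*, Int. Math. Res. Not. (2009).

[CMNN] R. Chhaibi, P.-L. Méliot, J. Najnudel and A. Nikeghbali, *Fisher–Hartwig asymptotics and critical moments for the circular beta ensemble*, arXiv:2611.02205.

[DHR] M. Dal Borgo, E. Hovhannisyan and A. Rouault, *Mod-Gaussian convergence for random determinants and random characteristic polynomials*, arXiv:1707.00449. Published as *Mod-Gaussian convergence for random determinants*, Ann. Henri Poincaré 20 (2019). All numbering and comparisons here refer to the arXiv text.

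[DLMF] *NIST Digital Library of Mathematical Functions*, Chapter 5.

[EK] P. Eichelsbacher and L. Knichel, *Fine asymptotics for models with Gamma type moments*, arXiv:1710.06484.

[KN] E. Kowalski and A. Nikeghbali, *Mod-Gaussian convergence and the value distribution of $\zeta(1/2+it)$ and related quantities*, arXiv:0912.3237. The proposition number is as cited in [DHR].

[MN] M. L. Mehta and J.-M. Normand, *Probability density of the determinant of a random Hermitian matrix*, J. Phys. A 31 (1998).

[R] A. Rouault, *Asymptotic behavior of random determinants in the Laguerre, Gram and Jacobi ensembles*, ALEA 3 (2007); arXiv:math/0607767.

[WW] E. T. Whittaker and G. N. Watson, *A Course of Modern Analysis*, 4th ed., Cambridge University Press, 1927.
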